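\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\inr}{\operatorname{Inr}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\title[Inradius versions of Schwarz's Lemma]
{Inradius versions of Schwarz's Lemma and the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C80, 30C25, 30F45, 52C15}

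\begin{document}

\begin{abstract}
In 1929 Landau bounded the derivative of an analytic function by the
inradius of its image, and in 1943 Rademacher conjectured that the
extremal image is the complement of a hexagonal lattice. The companion
conjecture for Bloch's constant was recently refuted by a first-order
deformation. Rademacher's conjecture remains open, but we prove two
sharp forms of it. First, among all analytic functions on the disk whose
image has inradius $1$, the mean of $|f-f(0)|^2$ over $|z|=r$ is at most
$\frac{3\sqrt3}{\pi}\log\frac1{1-r^2}+O(1)$. The complement of a
hexagonal lattice is the only image for which this bound can be attained.
Second, under an arbitrary Lipschitz displacement of the lattice, the
first variation of the conformal radius at the center of a triangle is a
positive average of the variations of the circumradii of all the
triangles. So no first-order deformation improves on Rademacher's example.
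\end{abstract}

\maketitle

\section{Introduction}

\subsection{Landau's theorem}
We write $\D$ for the open unit disk, $D(w,s)$ for the open disk with
center $w$ and radius $s$, and
\[
\langle g\rangle_r\defeq\frac1{2\pi}\int_0^{2\pi}g(re^{i\theta})\,d\theta,
\qquad \lambda(r)\defeq\log\frac1{1-r^2}.
\]
The hyperbolic density of a plane domain $\Om$ is $\rho_\Om$, normalized
by $\rho_\D(z)=(1-|z|^2)^{-1}$. The letters $C$ and $c$ denote positive
constants, which are absolute unless we say otherwise.

Burckel, Marshall, Minda, Poggi-Corradini and Ransford \cite{BMMPR}
showed that Schwarz's Lemma survives when the size of $f(\D)$ is measured
by $n$-diameter, capacity or area. Area gives the strongest of these
results, and it yields the bound $\rho_\Om\ge\sqrt{\pi/\area\Om}$. There
is a classical measure of size that is smaller still, the {\sf inradius}
\[
\inr\Om\defeq\sup\{s: D(w,s)\subset\Om\text{ for some }w\}.
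\]
Landau \cite{landau} proved that
\begin{equation}\label{eq:landau}
L\,|f'(0)|\le\inr f(\D)
\end{equation}
for every $f$ analytic on $\D$, with an absolute constant $L>0$. The
largest such $L$ is {\sf Landau's constant}. Equivalently, $L$ is the
infimum of $\rho_\Om(w)\inr\Om$ over all $\Om$ and all $w\in\Om$.

For the inradius the disk is no longer extremal, and $L$ is unknown.
Ahlfors \cite{ahlfors} proved that $L\ge1/2$, and Wikstr\"om
\cite{wikstrom} has given a computer-assisted proof that $L>0.51$. In the
other direction, let
\[
\La\defeq\sqrt3\,(\Z+e^{i\pi/3}\Z),
\]
so that $\inr(\C\setminus\La)=1$. By a {\sf hexagonal lattice} we mean any
image of $\La$ under a similarity. Rademacher \cite{rademacher} found that
the hyperbolic density of $\C\setminus\La$ at the centers of the lattice
triangles is
\[
L_*\defeq\frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.5432\ldots,
\]
and he conjectured that $L=L_*$.

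His conjecture was modeled on that of Ahlfors and Grunsky \cite{AG} for
Bloch's constant. The latter has now been disproved by Zhang \cite{zhang},
who shears one strip of triangles in the Ahlfors--Grunsky surface. The
shear changes the derivative to first order, and the radii of the disks
only to second order. One may therefore doubt that the hexagonal lattice is
the right answer to Landau's problem. We prove two theorems in its favor.
They do not settle Rademacher's conjecture, and they give no new numerical
bound for $L$.

\subsection{An Inradius Schwarz Lemma}
For $f(z)=\sum a_nz^n$ analytic on $\D$, put
\begin{equation}\label{eq:M}
M(r,f)\defeq\langle|f-f(0)|^2\rangle_r=\sum_{n\ge1}|a_n|^2r^{2n}
=\frac2\pi\int_{|z|<r}|f'(z)|^2\log\frac r{|z|}\,dA(z).
\end{equation}
When $|f'(z)|$ is replaced by $(1-|z|^2)^{-1}$, the last expression becomes
$\lambda(r)$. So the growth function
\[
\phi(r)\defeq M(r,f)/\lambda(r)
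\]
is an average of $(1-|z|^2)^2|f'(z)|^2$ over $|z|<r$. As $r\downarrow0$ it
tends to $|f'(0)|^2$, and bounding it by the inradius is Landau's problem.
Our first theorem solves the problem at the other end, $r\uparrow1$, and
identifies the extremal domain.

\begin{theorem}[Inradius Schwarz Lemma]\label{thm:mean}
Let $f$ be analytic and non-constant on $\D$, with
$R\defeq\inr f(\D)<\infty$, and let $d_0\defeq\dist(f(0),\partial f(\D))$.
\begin{enumerate}
\item[(a)] For every $0<r<1$,
\[
M(r,f)\le R^2\Big(\frac{3\sqrt3}{\pi}\,\lambda(r)+C\log\frac{eR}{d_0}\Big).
\]
\item[(b)] If $f(\D)$ is not the complement of a hexagonal lattice, then
there is $c_f>0$ such that, for all $r$ close to $1$,
\[
M(r,f)\le R^2\Big(\frac{3\sqrt3}{\pi}\,\lambda(r)-c_f\log\lambda(r)\Big).
\]
\item[(c)] If $f$ is a universal covering map onto the complement of a
hexagonal lattice, then $M(r,f)-\frac{3\sqrt3}{\pi}R^2\lambda(r)$ is bounded.
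\end{enumerate}
\end{theorem}

No assumption is made on the omitted set. Part (b) detects even a single
point added to the lattice.

\begin{corollary}\label{cor:variance}
If $f$ is analytic on $\D$ and $\inr f(\D)\le1$, then
\[
\limsup_{r\uparrow1}\phi(r)\le\frac{3\sqrt3}{\pi},
\]
and equality holds for the universal covering maps onto $\C\setminus\La$.
\end{corollary}

\begin{remark}
The upper limit in Corollary \ref{cor:variance} is the {\sf asymptotic
variance} of $f$. Its estimation in terms of the Bloch norm has been much
studied; see \cite{IK} and the references there. The coefficients of
covering maps onto lattice complements were studied by Hayman, Patterson
and Pommerenke \cite{HPP}. Part (c) is the easy part of
Theorem \ref{thm:mean}, and we claim no novelty for it. The constant comes
from Kershner's theorem \cite{kershner} that the hexagonal covering of the
plane by equal disks is the thinnest. Parts (a) and (b) need a weighted
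form of that theorem with a bounded error, which is
Proposition \ref{prop:cover}.
\end{remark}

\subsection{Deformations of the lattice}
We return to the pointwise problem. Let $T$ range over the equilateral
triangles of side $\sqrt3$ into which $\La$ divides the plane. Given a
displacement $V:\La\to\C$, put
\[
\|V\|\defeq\sup\{|V(p)-V(q)|:|p-q|=\sqrt3\},\qquad
\Om_V\defeq\C\setminus\{p+V(p):p\in\La\}.
\]
We do not assume that $V$ is periodic, finitely supported or bounded. Let
$R_T(V)$ be the circumradius of the displaced triangle. If $\|V\|$ is
small, the displaced triangles are acute and tile the plane. They then form
a Delaunay triangulation, so
\begin{equation}\label{eq:inrV}
\inr\Om_V=\sup_TR_T(V).
\end{equation}

\begin{theorem}\label{thm:weights}
There are weights $\omega(T_0,T)>0$, invariant under the symmetries of $\La$
and satisfying $\sum_T\omega(T_0,T)=1$, such that for all sufficiently small
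$\|V\|$,
\begin{equation}\label{eq:weights}
\Big|\log\frac{L_*}{\inf\rho_{\Om_V}}
-\sup_{T_0}\sum_T\omega(T_0,T)\log R_T(V)\Big|\le C\|V\|^2.
\end{equation}
\end{theorem}

The theorem makes two assertions: only the circumradii enter at first order,
and each of them enters with a positive weight. A first-order dependence on
anything else, or one negative weight, would have contradicted Rademacher's
conjecture.

\begin{corollary}\label{cor:local}
{\rm(a)} If $\|V\|$ is small and $f:\D\to\Om_V$ is analytic, then
\[
L_*|f'(0)|\le(1+C\|V\|^2)\inr\Om_V.
\]
{\rm(b)} For every finite set $S\subset\La$ there is $\epsilon_S>0$ with the
following property. If $V$ vanishes off $S$ and $0<\|V\|<\epsilon_S$, then
\[
\inr\Om_V\cdot\inf\rho_{\Om_V}>L_*.
\]
\end{corollary}

\begin{remark}
Part (a) covers the shears of strips, so the mechanism of \cite{zhang} cannot
operate for Landau's constant. Earlier local results on these two
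conjectures are due to Yamada, who moved one branch point of the
Ahlfors--Grunsky surface, to Yanagihara, who deformed it affinely (see
\cite[\S1]{zhang} for both), and to Baernstein and Vinson \cite{BV}. We claim
no priority for any special cases of Corollary \ref{cor:local} contained in
\cite{BV}. Sharp bounds for the complements of product sets, where
rectangular lattices are extremal, are in \cite{BEFS}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:cover} contains the weighted covering theorem, and
Section \ref{sec:mean} deduces Theorem \ref{thm:mean} from it. In
Section \ref{sec:metric} we determine the signs of some derivatives of the
hyperbolic density of $\C\setminus\La$. Theorem \ref{thm:weights} and its
corollary are proved in Section \ref{sec:variation}. Sections
\ref{sec:metric} and \ref{sec:variation} do not depend on Sections
\ref{sec:cover} and \ref{sec:mean}. Open questions are collected in
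Section \ref{sec:problems}.

\section{A weighted generalization of Kershner's theorem}\label{sec:cover}

Throughout this section $X\subset\C$ is a set whose points are at mutual
distances bounded away from $0$, and $\inr(\C\setminus X)\le1$. No constant
will depend on the separation. Put $d(w)\defeq\dist(w,X)$.

Fix a Delaunay triangulation of the plane with vertex set $X$. The open
circumdisk of each triangle misses $X$, so every circumradius is at most $1$.
Hence every area is at most $A_0\defeq3\sqrt3/4$. Define the {\sf defect} of
a triangle $T$ by
\[
\delta_T\defeq1-\area(T)/A_0\in[0,1),
\]
and let $\delta$ be the function equal to $\delta_T$ on $T$. Let
$\theta_{T,p}$ be the angle of $T$ at its vertex $p$, and let $\nu$ be the
measure on $X$ given by
\[
\nu(\{p\})\defeq\frac1{2\pi}\sum_{T\ni p}(1-\delta_T^2)\,\theta_{T,p}.
\]
The factor $1-\delta_T^2$ makes a tight cluster of points count as one point.

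\begin{lemma}\label{lem:mass}
For $w\in\C$ and $0<s\le1$ we have $\nu(D(w,s))\le1+Cs^{1/3}$.
\end{lemma}

\begin{proof}
The triangles have diameter at most $2$, and
$1-\delta_T^2\le2\area(T)/A_0$. So $\nu(D(w,1))\le C$, and we may assume that
$s=\epsilon^3$ with $\epsilon\le1/2$.

Suppose that $T$ has two vertices $p_1,p_2$ in $D(w,\epsilon)$. Replacing its
third vertex $p_3$ by $p_1+\epsilon(p_3-p_1)$ gives a triangle of area
$\epsilon\area(T)$ inside $T\cap D(w,3\epsilon)$. So the triangles of this
kind have total area at most $9\pi\epsilon$, and they contribute at most
$C\epsilon$ to $\nu$.

Any other triangle with a vertex $p\in D(w,s)$ has both sides at $p$ longer
than $\epsilon/2$. The altitude from $p$ is the product of these sides
divided by the circumdiameter, so it exceeds $\epsilon^2/8$. Thus $T$ contains
the sector of radius $\epsilon^2/8$ and angle $\theta_{T,p}$ at $p$. These
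sectors have disjoint interiors and lie in $D(w,\epsilon^2/8+\epsilon^3)$.
Comparing areas, we see that their angles add up to at most
$2\pi(1+8\epsilon)^2$.
\end{proof}

For a smooth function $h$ we write
$h_3(w)\defeq\sup_{|w'-w|\le2}|\nabla^3h(w')|$. Integrals with no indicated
domain or measure are taken over $\C$ with respect to area.

\begin{proposition}\label{prop:cover}
There is an absolute $\epsilon_0\in(0,1)$ such that every smooth, positive,
integrable $h$ with $|\nabla^jh|\le\epsilon_0h$ for $j=1,2,3$ satisfies
\begin{equation}\label{eq:cover}
\int(\pi+\delta)\,h\le2\pi A_0\int h\,d\nu+C\int(|\Delta h|+h_3).
\end{equation}
\end{proposition}

What matters is that neither $\nabla h$ nor the full Hessian appears on the
right. We remove the Hessian by an integration by parts of a kind familiar
from fourth-order diffusion equations; compare \cite{JM}.

\begin{lemma}\label{lem:hessian}
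For $h$ as in Proposition \ref{prop:cover},
$\int|\nabla^2h|^2/h\le C\int|\Delta h|$.
\end{lemma}

\begin{proof}
Use the Hilbert--Schmidt norm for $\nabla^2h$, and put
\[
I\defeq\int\frac{|\nabla^2h|^2}{h},\quad
J\defeq\int\frac{|\nabla h|^4}{h^3},\quad
K\defeq\int\frac{\nabla^2h(\nabla h,\nabla h)}{h^2},\quad
E\defeq\int|\Delta h|.
\]
The vector fields $h^{-2}|\nabla h|^2\nabla h$ and
$h^{-1}(\nabla^2h\,\nabla h-\Delta h\,\nabla h)$ are $O(h)$, and so are their
divergences. Hence the divergences integrate to zero, which gives
\[
K=J+O(E)\qquad\text{and}\qquad I=K+O(E).
\]
The trace-free part of $\nabla^2h$ has operator norm at most
$|\nabla^2h|/\sqrt2$. Therefore
\[
K\le\sqrt{IJ/2}+O(E)\le\frac{I+J}{2\sqrt2}+O(E).
\]
So $I\le I/\sqrt2+O(E)$, and $I$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $T$ have vertices $p_j$, angles $\theta_j$, centroid $g$ and
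circumradius $R$. Let $e_j$ be the side opposite $p_j$, with length $\ell_j$
and outer unit normal $n_j$. For any smooth $\varphi$ define
\[
Q_T(\varphi)\defeq(1-\delta_T^2)\sum_j\theta_j\varphi(p_j)
+\frac16\sum_j\ell_j^2\int_{e_j}\partial_{n_j}\varphi\,ds
-\frac\pi{A_0}\int_T\varphi .
\]
The middle terms cancel between neighboring triangles, so
\begin{equation}\label{eq:sumQ}
\sum_TQ_T(h)=2\pi\int h\,d\nu-\frac\pi{A_0}\int h.
\end{equation}
We need four properties of $Q_T$.

First, $Q_T(1)=\pi\delta_T(1-\delta_T)$.

Second,
\begin{equation}\label{eq:Qbound}
|Q_T(\varphi)|\le C(1-\delta_T)\|\varphi\|_{C^2(T)}.
\end{equation}
Only the middle term needs comment. If $\ell_1\le\ell_2\le\ell_3$, then
\[
\sum_j\ell_j^2\int_{e_j}\partial_{n_j}\varphi\,ds
=\ell_3^2\int_T\Delta\varphi
-\sum_{j=1,2}(\ell_3^2-\ell_j^2)\int_{e_j}\partial_{n_j}\varphi\,ds,
\]
and $(\ell_3^2-\ell_j^2)\ell_j\le2\ell_1\ell_3^2\le4\ell_1\ell_2\ell_3
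=16R\area(T)$.

Third, if $\varphi$ is affine and $\varphi(g)=0$, then
\begin{equation}\label{eq:Qlin}
|Q_T(\varphi)|\le C\delta_T(1-\delta_T)|\nabla\varphi|.
\end{equation}
By (\ref{eq:Qbound}) we may assume that $\delta_T$ is small. Since
$\area(T)=2R^2\prod_j\sin\theta_j$, we then have $1-R=O(\delta_T)$ and
$t_j\defeq\theta_j-\pi/3=O(\sqrt{\delta_T})$. Consequently
\[
\ell_j=2R\sin\theta_j=\sqrt3+t_j+O(\delta_T),\qquad
p_j-g=-n_j+O(\sqrt{\delta_T}).
\]
Using $\sum(p_j-g)=0$ and $\sum\ell_jn_j=0$, we get
\begin{align*}
\sum_j\theta_j(p_j-g)&=-\sum_jt_jn_j+O(\delta_T),\\
\frac16\sum_j\ell_j^3n_j=\frac16\sum_j(\ell_j^2-3)\ell_jn_j
&=\sum_jt_jn_j+O(\delta_T).
\end{align*}
The leading terms cancel and $\int_T\varphi=0$, so (\ref{eq:Qlin}) follows.

Fourth, if $\varphi$ is a homogeneous harmonic polynomial of degree two in
$w-g$, then
\[
|Q_T(\varphi)|\le C\sqrt{\delta_T}\,(1-\delta_T)|\nabla^2\varphi|.
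\]
Again we may assume that $\delta_T$ is small. Then the vertices of $T$ are
within $O(\sqrt{\delta_T})$ of those of an equilateral triangle with center
$g$ and circumradius $1$. For that triangle the functional vanishes on
$\varphi$ by threefold symmetry.

Now expand $h$ to second order at $g$. The four properties give
\[
\frac{Q_T(h)}{1-\delta_T}\ge\pi\delta_Th(g)
-C\Big(\delta_T|\nabla h(g)|+\sqrt{\delta_T}\,|\nabla^2h(g)|
+|\Delta h(g)|+\sup_T|\nabla^3h|\Big).
\]
For $w\in T$ we have $h(g)\ge e^{-2\epsilon_0}h(w)$ and
$|\nabla^2h(g)-\nabla^2h(w)|\le Ch_3(w)$. Choose $\epsilon_0$ small and use
$C\sqrt{\delta_T}\,|\nabla^2h|\le\delta_Th+C^2|\nabla^2h|^2/h$. We obtain
\[
\frac{Q_T(h)}{1-\delta_T}\ge\delta_Th
-C\Big(\frac{|\nabla^2h|^2}{h}+|\Delta h|+h_3\Big)
\]
at every point of $T$. Integrate over $T$, whose area is $A_0(1-\delta_T)$,
and add over all triangles. Then (\ref{eq:sumQ}) and
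Lemma \ref{lem:hessian} give (\ref{eq:cover}).
\end{proof}

\section{Inradius generalization of Schwarz's Lemma}\label{sec:mean}

Keep the notation of Section \ref{sec:cover}. Let $F:\D\to\C\setminus X$ be a
universal covering map, let $w_0\defeq F(0)$, and write
$\rho\defeq\rho_{\C\setminus X}$. By Ahlfors' bound and Schwarz's Lemma,
\begin{equation}\label{eq:rho}
1/2\le\rho\le1/d.
\end{equation}
Since $\log|F'|$ is harmonic and $\rho(F)|F'|=(1-|z|^2)^{-1}$,
\begin{equation}\label{eq:clock}
\langle\log\rho(F)\rangle_r=\lambda(r)+\log\rho(w_0).
\end{equation}

The next lemma plays the part of Nevanlinna's lemma on the logarithmic
derivative. To get a bounded error we use a function of Margulis type, as in
\cite{EMM}.

\begin{lemma}\label{lem:prox}
For $0<r<1$,
\[
\Big\langle\log\frac1{d(F)}\Big\rangle_r\le\lambda(r)+C\log\frac e{d(w_0)}.
\]
\end{lemma}

\begin{proof}
In this proof distances, gradients and the Laplacian $\widetilde\Delta$ refer
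to the metric of curvature $-1$ on $\D$. Let $\iota(z)$ be the least distance
from $z$ to $\gamma z$, over the covering transformations
$\gamma\ne\mathrm{id}$. Then $F$ is univalent on the hyperbolic disk of radius
$\iota(z)/2$ about $z$. By Koebe's theorem
$d(F)\rho(F)\ge\frac14\tanh(\iota/4)$, so
\[
\log(1/d(F))\le\log\rho(F)+\log^+(1/\iota)+C.
\]
By (\ref{eq:rho}) and (\ref{eq:clock}), it suffices to show that
$\langle\log^+(1/\iota)\rangle_r\le C\log(e/d(w_0))$.

Put $y_\gamma(z)\defeq\sinh(\frac12\dist(z,\gamma z))^{-1/2}$. If $\gamma$ is
hyperbolic, $y_\gamma$ is a multiple of $(\cosh t)^{-1/2}$, where $t$ is the
distance to the axis. If $\gamma$ is parabolic, it is a multiple of the square
root of a Poisson kernel. In both cases
\[
\widetilde\Delta y_\gamma\le-y_\gamma/4,\qquad|\nabla y_\gamma|\le y_\gamma/2.
\]
By the Margulis lemma \cite[Chapter D]{BP}, there is an absolute $y_0$ such
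that, for each $z$, the elements with $y_\gamma(z)>y_0$ lie in one cyclic
group. Take a smooth $\chi$ with $0\le\chi(y)\le y$, with $\chi(y)=0$ for
$y\le y_0$ and $\chi(y)=y$ for $y\ge2y_0$. Let $Y\defeq\sum\chi(y_\gamma)$,
summed over one generator of each maximal cyclic subgroup. At each point at
most one term is non-zero. Hence, for an absolute $C_1$,
\[
\widetilde\Delta Y\le-Y/4+C_1,\qquad\log^+(1/\iota)\le2\log(1+Y)+C.
\]

The function $m(r)\defeq\langle Y\rangle_r-4C_1$ therefore satisfies
$(rm')'\le-r(1-r^2)^{-2}m$. The circular mean $m_0$ of
$\sqrt{1-|z|^2}/|1-z|$ satisfies the corresponding equation, and
$0<m_0\le1=m_0(0)$. So $r(m'm_0-mm_0')$ decreases from $0$, and $m/m_0$ is
decreasing. It follows that $\langle Y\rangle_r\le Y(0)+4C_1$.

A homotopically non-trivial loop through $w_0$ has Euclidean length at least
$2d(w_0)$. So (\ref{eq:rho}) gives $\iota(0)\ge2d(w_0)$, and
$Y(0)\le d(w_0)^{-1/2}$. Jensen's inequality finishes the proof.
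\end{proof}

We will apply Proposition \ref{prop:cover} to a smoothed counting function.
For $a\ge1$ put
\[
k(w)\defeq\frac{2a^4}{\pi(a^2+|w|^2)^3},\qquad
\kappa(w)\defeq\frac12\log(a^2+|w|^2)-\frac{a^2}{2(a^2+|w|^2)}.
\]
Then $\int k=1$ and $\kappa=k*\log|\cdot|$. Fix $a$ so large that
$|\nabla^jk|\le\epsilon_0k$ for $j=1,2,3$. The explicit formula shows that
$|\nabla^3\kappa(w)|\le C(1+|w|)^{-3}$, and that
$b(w)\defeq\kappa(w)-\log|w|$ satisfies
\begin{equation}\label{eq:b}
0\le b(w)\le\log^+(1/|w|)+C(1+|w|)^{-4}.
\end{equation}

\begin{lemma}\label{lem:main}
Fix $0<r<1$, and let $h(w)\defeq\langle\kappa(F-w)\rangle_r-\kappa(w_0-w)$.
Then $h>0$, and
\begin{equation}\label{eq:main}
M(r,F)+\frac2{\pi^2}\int\delta h
\le\frac{3\sqrt3}{\pi}\,\lambda(r)+C\log\frac e{d(w_0)}.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's formula, the counting function of $F$ is
\[
N(w)\defeq\sum_{F(z)=w}\log^+\frac r{|z|}
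=\langle\log|F-w|\rangle_r-\log|w_0-w|.
\]
Thus $h=k*N$. Since $N\ge0$, the function $h$ satisfies the hypotheses of
Proposition \ref{prop:cover}. By (\ref{eq:M}),
$\int h=\int N=\frac\pi2M(r,F)$. The definition of $h$ and the bound on
$\nabla^3\kappa$ give $\int|\Delta h|\le4\pi$ and $\int h_3\le C$. So
(\ref{eq:cover}) reads
\[
M(r,F)+\frac2{\pi^2}\int\delta h\le\frac{3\sqrt3}{\pi}\int h\,d\nu+C.
\]

If $p\in X$, then $N(p)=0$, and so
\[
h(p)=\langle b(F-p)\rangle_r-b(w_0-p)\le\langle b(F-p)\rangle_r .
\]
By (\ref{eq:b}) and Lemma \ref{lem:mass}, for $w\notin X$,
\[
\int b(w-p)\,d\nu(p)\le\int_{d(w)}^1\nu(D(w,s))\,\frac{ds}s+C
\le\log\frac1{d(w)}+C.
\]
Hence $\int h\,d\nu\le\langle\log(1/d(F))\rangle_r+C$, and
Lemma \ref{lem:prox} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We may assume that $R=1$. Let $Z\defeq\C\setminus f(\D)$. For $0<\eta<1$
choose a maximal $\eta$-separated subset $Z_\eta$ of $Z$, and let
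$X\defeq Z_\eta/(1+\eta)$. Then $\inr(\C\setminus X)\le1$. Take $F$ with
$w_0=f(0)/(1+\eta)$, so that $d(w_0)\ge d_0/2$. Littlewood's subordination
theorem gives
\begin{equation}\label{eq:sub}
M(r,f)\le(1+\eta)^2M(r,F).
\end{equation}

(a) Combine (\ref{eq:sub}) with (\ref{eq:main}), and let $\eta\to0$.

(b) Suppose first that $\int_B\delta\to0$ as $\eta\to0$, for every disk $B$.
Then the triangles with $\delta_T>1/2$ cover an area tending to $0$ in each
disk. The other triangles are bounded in number in each disk, and their
defects tend to $0$. Along a subsequence they converge to a tiling of the
plane by equilateral triangles of circumradius $1$, whose vertices lie in $Z$
and whose open circumdisks miss $Z$. So $Z$ meets each tile only at its
vertices. In particular the tiling is edge-to-edge, and $Z$ is a hexagonal
lattice. This is excluded by hypothesis.

Hence there are a disk $B$, a number $c_0>0$ and a sequence $\eta\to0$ along
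which $\int_B\delta\ge c_0$. For the rest of the proof of (b), constants may
depend on $f$ but not on $\eta$ or $r$. Since $\kappa(w)=\log^+|w|+O(1)$,
\begin{equation}\label{eq:hB}
h\ge\langle\log^+|F-w_0|\rangle_r-C\qquad\text{on }B.
\end{equation}
By (\ref{eq:rho}), $|F'(z)|\le2/(1-|z|^2)$. So Green's formula gives
\[
\langle|F-w_0|^4\rangle_r
=\frac8\pi\int_{|z|<r}|F-w_0|^2|F'|^2\log\frac r{|z|}\,dA
\le16M(r,F)\lambda(r).
\]
Let $\lambda(r)\ge2$, and suppose that $M(r,F)\ge\lambda(r)$. By the
Paley--Zygmund inequality, $|F-w_0|^2\ge\lambda(r)/2$ on a proportion at least
$1/64$ of the circle $|z|=r$. Then (\ref{eq:hB}) and (\ref{eq:main}) give
\[
M(r,F)\le\frac{3\sqrt3}{\pi}\,\lambda(r)-c\log\lambda(r)+C.
\]
This also holds when $M(r,F)<\lambda(r)$, because $3\sqrt3/\pi>1$. Now use
(\ref{eq:sub}) and let $\eta\to0$ along the sequence.

(c) We may take $X=\La$ and $F=f$. Let $\sigma$ be the Weierstrass sigma
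function of $\La$. The function $\log|\sigma(w)|-\pi|w|^2/(3\sqrt3)$ is
$\La$-periodic, so it equals $\log d(w)+O(1)$. Since $\log|\sigma(F)|$ is
harmonic, (\ref{eq:rho}) and (\ref{eq:clock}) give
\[
\frac{\pi}{3\sqrt3}\,M(r,F)=\Big\langle\log\frac1{d(F)}\Big\rangle_r+O(1)
\ge\lambda(r)-O(1).
\]
The opposite bound is (a).
\end{proof}

Corollary \ref{cor:variance} follows at once from (a) and (c).

\section{The hyperbolic metric of the hexagonal lattice}\label{sec:metric}

From now on $\rho\defeq\rho_{\C\setminus\La}$ and $u\defeq\log\rho$, so that
$\Delta u=4e^{2u}$. A {\sf mirror} is a line of reflective symmetry of $\La$.
The normal derivative of $u$ vanishes on every mirror. We identify complex
numbers with vectors and write $\xi\cdot\zeta$ for the Euclidean inner product.

If $\xi$ is the velocity field of a rigid motion, then $g=\xi\cdot\nabla u$
solves the linearized equation
\begin{equation}\label{eq:lin}
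\Delta g=8\rho^2g.
\end{equation}
For rotations we write
\[
K_a(w)\defeq i(w-a)\cdot\nabla u(w).
\]
Note that $K_a$ vanishes on every mirror through $a$.

Near $0$ we have $\rho=|\zeta'|/(2|\zeta|\log(1/|\zeta|))$, for a conformal
coordinate $\zeta$ that vanishes at $0$ and is unique up to rotation. By
symmetry we may write $\zeta=(w/A)(1+O(w^6))$ with $A>0$. Hence
\begin{equation}\label{eq:cusp}
u(w)=-\log\Big(2|w|\log\frac A{|w|}\Big)+E(w),\qquad
\nabla^jE=O(|w|^{6-j})\quad(j\le2).
\end{equation}
In particular $K_0$ and $\nabla K_0$ tend to $0$ at the origin.

We use the maximum principle in the following form.

\begin{lemma}\label{lem:max}
Let $X\subset\C$ be closed and discrete, and let $U\subset\C\setminus X$ be
open. Let $g$ be continuous and bounded above on $U$, with $\limsup g\le0$ at
each point of $\partial U\setminus X$. If $\Delta g\ge cg$ on $\{g>0\}$ for
some $c>0$, then $g\le0$.
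\end{lemma}

\begin{proof}
Extended by zero, $\max(g,0)$ is bounded and subharmonic on $\C\setminus X$.
It extends subharmonically across $X$, so it is constant. The differential
inequality forces the constant to be $0$.
\end{proof}

Let $H$ be the closed right triangle with vertices
\[
0,\qquad m\defeq\sqrt3/2,\qquad o\defeq m+i/2.
\]
Its three sides lie on mirrors, and $o$ is the center of a lattice triangle.
The images of $H$ under the symmetries of $\La$ tile the plane. Write $w=x+iy$.

\begin{lemma}\label{lem:signs}
The functions $u_x$, $u_y$, $K_0$ and $K_o$ are all $\le0$ on
$H\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $g_1\defeq u_x/\cos(\pi/6)$ and $g_2\defeq u_y/\sin(\pi/6)$. Both solve
(\ref{eq:lin}) and vanish at $m$ and $o$. By (\ref{eq:cusp}), both have upper
limit $\le0$ at $0$ within $H$. Suppose that $\max(g_1,g_2)$ has a positive
maximum on $H\setminus\{0\}$, at a point $w$.

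A solution of (\ref{eq:lin}) has no positive local maximum. Now $g_1$ is even
across $[0,m]$ and vanishes on $[m,o]$, while $g_2$ vanishes on $[0,m]$ and is
even across $[m,o]$. So $w$ lies on the open side $(0,o)$. On that side
$g_1=g_2$. Hence both functions attain their maximum at $w$, and by Hopf's
lemma both have a positive outer normal derivative there. But
$\frac34g_1+\frac14g_2$ is the derivative of $u$ in the direction of that
side, so it is even across the side. This contradiction shows that
$u_x\le0$ and $u_y\le0$.

The function $K_0=xu_y-yu_x$ vanishes on two sides of $H$, and it equals
$mu_y\le0$ on $[m,o]$. The function $K_o=(x-m)u_y-(y-\frac12)u_x$ vanishes on
two sides, and it equals $u_x/2\le0$ on $(0,m]$. By (\ref{eq:cusp}), both are
bounded above in $H$ near $0$. Apply Lemma \ref{lem:max}.
\end{proof}

By the strong maximum principle, $u_x$ and $K_0$ are strictly negative inside
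$H$. Also $u$ is real-analytic and non-constant on each side. So $o$ is the
only minimum point of $u$ on $H$. By symmetry the Hessian of $u$ at $o$ is a
multiple of the identity, and its trace is positive. Writing $o_T$ for the
center of $T$, we conclude that
\begin{equation}\label{eq:quad}
u(w)\ge\log L_*+c\,|w-o_T|^2\qquad\text{for }w\in T\setminus\La.
\end{equation}

Let $G$ be the minimal Green function of $8\rho^2-\Delta$ on
$\C\setminus\La$. It is positive and invariant under the symmetries of $\La$.
Since $8\rho^2\ge2$, it is dominated by the Green function of $2-\Delta$ on
$\C$, which decays exponentially. It obeys a reflection principle; compare
\cite{minda} for the hyperbolic metric itself.

\begin{lemma}\label{lem:reflect}
Let $w\mapsto w^*$ be the reflection in a mirror. If $w$ and $w_0$ lie on the
same side of the mirror, then $G(w_0,w)\ge G(w_0,w^*)$.
\end{lemma}

\begin{proof}
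Apply Lemma \ref{lem:max} to $G(w_0,w^*)-G(w_0,w)$ on the half-plane containing
$w_0$, with $w_0$ and the lattice points removed.
\end{proof}

\section{The first variation of the hyperbolic density}\label{sec:variation}

Fix $V$ with $\|V\|<\infty$, and move each $p\in\La$ to $p+sV(p)$. A dot
denotes the derivative in $s$ at $s=0$. We have
\begin{equation}\label{eq:Rdot}
\dot R_T=\frac13\sum_{p\in T\cap\La}V(p)\cdot(p-o_T),\qquad
\log R_T(V)=\dot R_T+O(\|V\|^2),
\end{equation}
the latter for small $\|V\|$.

\subsection{Hinged rhombi}
Each edge $e=[p,q]$ of the lattice is the long diagonal of a rhombus $Q_e$ with
unit sides. Its other two vertices are the centers of the triangles adjacent to
$e$. These rhombi tile the plane, and the diagonals cut each of them into four
copies of $H$.

Let each $Q_e$ follow the motion of $p$ and $q$ as a hinged frame with unit
sides, independently of its neighbors. Let $\alpha_e$ be the angular velocity
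of $e$, and let $\beta_e$ be the rate of change of half the angle of $Q_e$ at
$p$. The length $\ell_e$ of $e$ is twice the cosine of this half-angle, so
$\beta_e=-\dot\ell_e$.

Call a side of $Q_e$ {\sf positive} if it lies counterclockwise from $e$, as
seen from its endpoint in $\La$, and {\sf negative} otherwise. Opposite sides
have the same sign. The positive and negative sides turn with angular velocities
\begin{equation}\label{eq:tau}
\tau_e^\pm\defeq\alpha_e\pm\beta_e=O(\|V\|).
\end{equation}

A segment $[p,o_T]$, with $p$ a vertex of $T$, is a positive side of one
rhombus $Q_e$ and a negative side of another rhombus $Q_{e'}$. We claim that
\begin{equation}\label{eq:jump}
\tau_{e'}^--\tau_e^+=2\sqrt3\,\dot R_T.
\end{equation}
Indeed, let $\vartheta$ be the angular velocity of the segment joining $p$ to
the moving circumcenter of $T$, and let $\gamma$ be the angle between this
segment and $e$. Then $\vartheta=\alpha_e+\dot\gamma$. From
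$\ell_e=2R_T\cos\gamma$ we get $\beta_e=\dot\gamma-\sqrt3\dot R_T$, so
$\tau_e^+=\vartheta-\sqrt3\dot R_T$. In the same way
$\tau_{e'}^-=\vartheta+\sqrt3\dot R_T$, and (\ref{eq:jump}) follows.

The hypotenuse of each copy of $H$ is a side of the rhombus that contains this
copy. Let $\xi(w)=V(p)+i\tau_e^\pm(w-p)$ be the velocity field of the rigid
motion of that side, and define
\[
B\defeq-\xi\cdot\nabla u=-V(p)\cdot\nabla u-\tau_e^\pm K_p
\]
on that copy of $H$.

\begin{lemma}\label{lem:source}
The function $B$ is continuous on $\C\setminus\La$, and there, in the sense of
distributions,
\begin{equation}\label{eq:source}
\Delta B-8\rho^2B=\sum_e\beta_e\,\mu_e-\sum_T\dot R_T\,\mu_T .
\end{equation}
Here $\mu_e$ is a positive measure on the diagonals of $Q_e$, and $\mu_T$ is a
non-zero positive measure on the three segments $[p,o_T]$ in $T$. These
measures have bounded densities with respect to length, do not depend on $V$,
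and are permuted by the symmetries of $\La$.
\end{lemma}

\begin{proof}
Inside each copy of $H$, the function $B$ solves (\ref{eq:lin}). By symmetry it
is enough to examine the three sides of $H$ itself. Let $e=[0,\sqrt3]$, and let
$T$ be the triangle with center $o$. For each side we subtract the formula for
$B$ on $H$ from the formula on the neighboring copy.

Across $[0,m]$, the two rigid motions agree at $0$, and the difference is
$2\beta_eK_0$. Across $[m,o]$, they agree at the hinge $o$, and the difference
is $2\beta_eK_o$. Across $[0,o]$, they agree at $0$, and by (\ref{eq:jump}) the
difference is $-2\sqrt3\dot R_TK_0$.

Each difference vanishes on the side in question, so $B$ is continuous. The jump
in the normal derivative of $B$ is the derivative of the difference along the
outer normal of $H$. By Lemma \ref{lem:signs}, the three jumps are
\[
2\beta_e|\nabla K_0|,\qquad2\beta_e|\nabla K_o|,\qquad
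-2\sqrt3\,\dot R_T|\nabla K_0|.
\]
This gives (\ref{eq:source}). The densities are bounded by (\ref{eq:cusp}), and
$\nabla K_0\ne0$ on $(0,o)$ by Hopf's lemma.
\end{proof}

Let $\mu$ be the right side of (\ref{eq:source}), and set
\[
v(w)\defeq B(w)+\int G(w,w')\,d\mu(w').
\]
Then $v$ solves (\ref{eq:lin}) on all of $\C\setminus\La$. The integral is
$O(\|V\|)$, so
\begin{equation}\label{eq:vbound}
|v+V(p)\cdot\nabla u|\le C\|V\|
\end{equation}
at all points whose nearest lattice point is $p$.

\subsection{Positivity of the weights}

\begin{proposition}\label{prop:weights}
There are weights $\omega(T_0,T)>0$, invariant under the symmetries of $\La$,
with $\sum_T\omega(T_0,T)=1$, such that for every $V$ with $\|V\|<\infty$,
\[
v(o_{T_0})=-\sum_T\omega(T_0,T)\,\dot R_T.
\]
\end{proposition}

\begin{proof}
Fix $T_0$, and put
\[
S_e\defeq\int G(o_{T_0},\cdot)\,d\mu_e\ge0,\qquad
P_T\defeq\int G(o_{T_0},\cdot)\,d\mu_T>0.
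\]
Both families are summable. Since $\nabla u(o_{T_0})=0$, we have $B(o_{T_0})=0$.
So by (\ref{eq:tau}),
\begin{equation}\label{eq:v0}
v(o_{T_0})=\frac12\sum_e(\tau_e^+-\tau_e^-)S_e-\sum_TP_T\dot R_T.
\end{equation}

We regroup the first sum along chains of rhombi with parallel sides, the train
tracks of the tiling (see \cite{KS}). A {\sf row} is the strip of triangles
between two adjacent parallel lattice lines. Each triangle lies in three rows,
and each edge crosses two rows.

Consider a horizontal row; the other directions are treated by rotation. Number
its triangles $T^k$, $k\in\Z$, from left to right. Let $e_k$ be the edge
between $T^k$ and $T^{k+1}$, and abbreviate $Q_k\defeq Q_{e_k}$ and
$S_k\defeq S_{e_k}$. The vertical line $l_k$ through the center of $T^k$ is a
mirror. The rhombus $Q_k$ lies between $l_k$ and $l_{k+1}$, with one side on
each line, and the reflection in $l_k$ exchanges $Q_{k-1}$ and $Q_k$.

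The signs of these vertical sides alternate. Choose the numbering so that in
$Q_k$ the sign is $(-1)^k$, and let $\tau_k$ be their angular velocity. The
first sum in (\ref{eq:v0}), with its factor $\frac12$, is then the sum over all
rows of
\[
\Sigma\defeq\frac12\sum_k(-1)^k\tau_kS_k.
\]
In this notation (\ref{eq:jump}) says that
\begin{equation}\label{eq:diff}
\tau_k-\tau_{k-1}=-(-1)^k\,2\sqrt3\,\dot R_{T^k}.
\end{equation}

The lines $l_k$ are all the vertical mirrors of $\La$. Hence, however far the
row is from $T_0$, the point $o_{T_0}$ lies on one of them, say $l_j$. Symmetry
in $l_j$ and Lemma \ref{lem:reflect} give
\begin{equation}\label{eq:mono}
S_{j+n}=S_{j-1-n}\quad(n\ge0),\qquad S_j\ge S_{j+1}\ge S_{j+2}\ge\cdots.
\end{equation}
In particular $\sum_k(-1)^kS_k=0$. So we may define
\[
a_k\defeq S_k-S_{k+1}+S_{k+2}-\cdots=S_{k-1}-S_{k-2}+S_{k-3}-\cdots.
\]
By (\ref{eq:mono}), the first series shows that $0\le a_k\le S_k$ for $k\ge j$.
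The second shows that $0\le a_k\le S_{k-1}$ for $k\le j$. Since
$S_k=a_k+a_{k+1}$, summation by parts and (\ref{eq:diff}) yield
\[
\Sigma=\frac12\sum_k(-1)^k(\tau_k-\tau_{k-1})\,a_k
=-\sqrt3\sum_ka_k\dot R_{T^k}.
\]

Define $\omega(T_0,T)$ to be $P_T$ plus $\sqrt3$ times the sum of the three
numbers $a_k$ attached to $T$, one for each row through $T$. These weights are
positive, summable and invariant, and they give the stated formula.

Finally, take $V(p)=p$, so that every $\dot R_T$ equals $1$. The function
$-1-w\cdot\nabla u$ solves (\ref{eq:lin}). By (\ref{eq:cusp}) and
(\ref{eq:vbound}) it differs from $v$ by a bounded function, so it equals $v$ by
Lemma \ref{lem:max}. Thus $v(o_{T_0})=-1$, and the weights add up to $1$.
\end{proof}

\begin{remark}
The plane geometry enters through the fact that $o_{T_0}$ lies on a mirror
$l_j$ of every row. On the branched surface of Ahlfors and Grunsky, a base point
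need not lie on a mirror of a distant strip. This is what leaves room for the
first-order gain in \cite{zhang}.
\end{remark}

\subsection{The remainder}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Choose a smooth, compactly supported $\chi\ge0$ with $\chi=1$ near $0$ and
$\sum_{p\in\La}\chi(w-p)=1$. Put
\[
W(w)\defeq\sum_{p\in\La}\chi(w-p)V(p),\qquad g\defeq v+W\cdot\nabla u.
\]
The derivatives of $W$ of orders one and two are $O(\|V\|)$, and $W=V(p)$ on a
disk of fixed radius about each $p$. By (\ref{eq:vbound}), $g=O(\|V\|)$
everywhere. Outside those disks the first two derivatives of $g$ are also
$O(\|V\|)$, by interior estimates for (\ref{eq:lin}).

For small $\|V\|$ and $0\le s\le1$, the map $w\mapsto w+sW(w)$ is a
diffeomorphism from $\C\setminus\La$ onto $\Om_{sV}$. Define $U_s$ and $q_s$ by
\[
U_s(w+sW(w))\defeq u(w)+sg(w),\qquad
q_s(w)\defeq(e^{-2U_s}\Delta U_s)(w+sW(w)).
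\]
Then $q_0\equiv4$. At a fixed point $\dot U=v$, so
$\dot q=e^{-2u}(\Delta v-8\rho^2v)=0$. Outside the disks, the bounds above give
$\partial_s^2q_s=O(\|V\|^2)$. Inside them $g$ solves (\ref{eq:lin}), and
$q_s=4(1+2sg)e^{-2sg}$. Hence
\[
\Delta U_1=4e^{2U_1}\big(1+O(\|V\|^2)\big)\qquad\text{uniformly on }\Om_V.
\]

The function $\log\rho_{\Om_V}-U_1$ is bounded, as one sees by comparing
$\Om_V$ with a punctured disk and with a twice punctured plane. Apply
Lemma \ref{lem:max} to $\pm(\log\rho_{\Om_V}-U_1)-C\|V\|^2$, with $C$ large. We
get
\[
\log\rho_{\Om_V}(w+W(w))=u(w)+g(w)+O(\|V\|^2).
\]
Now $g(o_T)=v(o_T)$, and $|g(w)-g(o_T)|\le C\|V\|\,|w-o_T|$ on $T$. Together
with (\ref{eq:quad}), this gives
\[
\inf\log\rho_{\Om_V}=\log L_*+\inf_{T_0}v(o_{T_0})+O(\|V\|^2).
\]
Proposition \ref{prop:weights} and (\ref{eq:Rdot}) complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
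Part (a) follows from (\ref{eq:inrV}), (\ref{eq:weights}) and the inequality
$\rho_{\Om_V}(f(0))|f'(0)|\le1$.

For (b), let $V\ne0$ vanish off $S$, and put $m(V)\defeq\max_T\dot R_T$. By
(\ref{eq:Rdot}), $\sum_T\dot R_T=0$. So if $m(V)\le0$, every $\dot R_T$
vanishes. Choose a point $p$ of the support of $V$ that maximizes a generic
linear functional. Three consecutive neighbors of $p$ lie outside the support.
Hence $V(p)\cdot(p-o_T)=0$ for two adjacent triangles $T$ at $p$, which forces
$V(p)=0$. This contradiction shows that $m(V)>0$. By compactness,
$m(V)\ge c_S\|V\|$ for some $c_S>0$.

Let $n$ be the number of triangles that meet $S$, and let $\theta_S$ be the sum
of the $n$ largest weights $\omega(T_0,T)$. This sum does not depend on $T_0$,
and $\theta_S<1$ because all the weights are positive. Thus
$\sum_T\omega(T_0,T)\dot R_T\le\theta_S\,m(V)$ for every $T_0$. By
(\ref{eq:inrV}), (\ref{eq:weights}) and (\ref{eq:Rdot}),
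\[
\log\frac{\inr\Om_V\cdot\inf\rho_{\Om_V}}{L_*}
\ge(1-\theta_S)\,c_S\|V\|-C\|V\|^2,
\]
which is positive for small $\|V\|$.
\end{proof}

\section{Further problems}\label{sec:problems}

Shearing any collection of rows leaves all the circumradii unchanged to first
order. Theorem \ref{thm:weights} is neutral on such deformations, so a complete
local result needs the sign of a second variation.

\begin{problem}
Is $\inr\Om_V\cdot\inf\rho_{\Om_V}\ge L_*$ for every $V$ with $\|V\|$
sufficiently small?
\end{problem}

Theorem \ref{thm:mean} and Rademacher's conjecture concern the two ends of one
family of extremal problems.

\begin{problem}
For fixed $0<r<1$, maximize $M(r,f)$ subject to $\inr f(\D)\le1$. For which $r$
is the extremal image the complement of a hexagonal lattice? Can the error term
in Theorem \ref{thm:mean}(a) be made independent of $d_0$?
\end{problem}

The shears disappear if disks are replaced by translates of a regular hexagon.
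This suggests a weak form of Rademacher's conjecture which would still be sharp.

\begin{problem}
If $|f'(0)|=1$, does $f(\D)$ contain, in every prescribed orientation, regular
hexagons of every circumradius less than $L_*$?
\end{problem}

\end{document}
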